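\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{predpol}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\A{\mathbb A}\def\PP{\mathbb P}\def\OO{\mathcal O}

\begin{document}
\title{Thom Polynomials for Projections of Complete Intersections with Given Newton Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the tropical fans of all multisingularity strata of a monomial projection of a generic complete intersection in a torus. It holds in every dimension, provided that the supports separate sufficiently many points. It has the shape of Kazarian's formula for proper maps, with the residual polynomials deformed by a weighted stabilizer at infinity. We find the deformation in closed form for double points, where any common support is allowed, and for triple points of surfaces with finite stabilizers. We also locate the tropical limits of the nodes of a projected curve.
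\end{abstract}
\tableofcontents

\section{Introduction}
Thom polynomials count the fibers of a map that have a prescribed collection of singularities. For a generic proper map $g\colon V\to B$ of smooth varieties and a multisingularity $\eta=(\eta_1,\ldots,\eta_m)$, the class of the corresponding stratum in $B$, with the singular points ordered, is
\begin{equation}\label{classical}
\sum_{\mathcal P}\ \prod_{J\in\mathcal P} g_*R_{\eta_J}\big(c(g)\big),\qquad c(g)=c(g^*TB-TV).
\end{equation}
Here $\mathcal P$ runs over the partitions of $[m]=\{1,\ldots,m\}$, we write $\eta_J=(\eta_j)_{j\in J}$, and the $R_\eta$ are universal {\it residual polynomials}. This formula was found by Kazarian \cite{K} and proved in general by Ohmoto \cite{O}. It does not cover projections of complete intersections in a torus, or Laurent polynomial maps, because their compactifications are far from generic at infinity. The search for a replacement, with values in the ring of tropical fans, is Esterov's program of affine Thom polynomials \cite{E}. Let us recall how far it has been carried out.

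Strata of codimension one are described by fiber polytopes, see \cite{EK}. Strata of codimension two were first treated in \cite{E,DHT}. Voorhaar \cite{V} counted the nodes of a plane projection of a complete intersection curve with an arbitrary common support, and asked for their tropical limits. Spatial curves with two different supports are studied in \cite{ESV}, and polynomial maps of the plane in \cite{FJR1,ER}. Recently, Esterov, Vladimirov and Yuran \cite{EVY} counted the cusps and double folds of a projection of a surface in $(\C^*)^3$. They also described the monosingularity strata for a projection of a hypersurface along one coordinate.

For multisingularities of higher codimension, the results known to us concern special settings, such as maps $\C^3\to\C^3$ of given degrees \cite{FJR2} or nodal curves on toric surfaces \cite{Mi,LO}. We treat all multisingularities in all dimensions.

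\begin{theor}\label{intro}
Let $\pi\colon T\to T'$ be a coordinate projection of tori, and let $\eta$ be a multisingularity of length $k$. Consider full-dimensional lattice polytopes with a common normal fan, all of whose edges have lattice length at least $k+\dim T-2$. If $V\subset T$ is a generic complete intersection with these Newton polytopes, then the tropical fan of the $\eta$-stratum of $\pi|_V$ is given by formula (\ref{target}) of Theorem \ref{main}.
\end{theor}

Formula (\ref{target}) is obtained from (\ref{classical}) by replacing $R_\eta$ with a universal polynomial $R_\eta^{G,w}$. Here $G$ is the stabilizer of a point at infinity under the action of $\ker\pi$, and $w$ is a weight function on its characters. Nothing is assumed about the singularities of the fan or about its position with respect to $\pi$.

\begin{rem}
Theorem \ref{main} needs only that the supports separate subschemes of length $k$. Thus it also covers Laurent polynomial maps, and for $k=2$ it allows any common support. In particular, Theorem \ref{double} is a closed double point formula for arbitrary common supports in all dimensions. For $k\geqslant3$, small supports are not covered, although \cite{EVY} treats many of them in codimension two.
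\end{rem}

\begin{exa}[Triple points of a generic polynomial map $\C^2\to\C^3$]\label{maps}
Let the components have degrees $d_1,d_2,d_3\geqslant2$. Put $D=d_1d_2d_3$, $g=\gcd(d_1,d_2,d_3)$,
$$c_1=d_1+d_2+d_3-2,\qquad c_2=d_1d_2+d_1d_3+d_2d_3-2(d_1+d_2+d_3)+3.$$
For $\{i,j,k\}=\{1,2,3\}$, put $g_i=\gcd(d_j,d_k)$ and $e_i=\gcd(d_j,d_k,d_i-1)$. We show in Subsection \ref{ssmaps} that the number $\mathcal T$ of triple points satisfies
\begin{multline}\label{mapformula}
6\mathcal T=D^2-3D(c_1+g-1)+2c_1^2+2c_2+6(g-1)c_1+2(g-1)(g-2)\\
-\sum_{i=1}^3d_i\big((g_i-g)(g_i-2g)+(e_i-1)(e_i-2)\big).
\end{multline}
For pairwise coprime degrees this is Mond's expression $(D^2-3Dc_1+2c_1^2+2c_2)/6$, see \cite{Mo}. For the degrees $(2,2,2)$ we get the one triple point of Steiner's surface. For $(3,3,2)$ we get $14$, while Mond's expression equals $44/3$.
\end{exa}

\noindent{\bf Methodology and structure of the paper.}
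We do not classify the singularities at infinity. Following \cite{G,R,O}, we encode a multisingularity by a finite subscheme. We then send a fiber of $\pi$ to infinity along a one-parameter subgroup, and take an equivariant integral over the limit of its space of subschemes. As a function of the subgroup, this integral represents the required tropical fan. We split it into pieces supported where all the points collide. This idea comes from Li \cite{L} and Rennemo \cite{R}, and is applied to multiple points in \cite{BS}. We carry it out as a cluster expansion in Cartier divisors, which works on singular degenerations. The double point formula is then reduced, level by level, to Segre classes of monomial ideals, which are integrals over Newton regions as in Aluffi's work \cite{A}.

Section \ref{prelim} collects the tools, Section \ref{result} states the results, and Section \ref{proofs} proves them. Section \ref{further} contains applications, including the answer to the tropical question of \cite{V}.

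\section{Preliminaries}\label{prelim}
Varieties are complex and reduced, and may be reducible. We use intersection theory \cite{F} in its equivariant form \cite{EG}.

\subsection{Tropical Fans and Piecewise Polynomial Functions}
Let $T$ be a torus with character lattice $M$ and cocharacter lattice $N$. The {\it ring of conditions} of $T$ is the direct limit of the rational Chow rings of its smooth projective toric compactifications $X_\Sigma$. The class $[Z]$ of a cycle $Z$ in $T$ is represented by its closure in any $X_\Sigma$ in which this closure meets all orbits properly. Knowing $[Z]$ is the same as knowing the tropical fan $\Trop Z$. An epimorphism of tori $\pi$ induces maps $\pi^*$ and $\pi_*$, which agree with the operations on cycles and satisfy the projection formula. See \cite{FS,ST,E}.

Let $\C^*$ act on $\A^1$ by multiplication, and let $\tau$ be the equivariant class of the origin. For $v\in N$, the map $t\mapsto t^{-v}$ extends to $\A^1\to X_\Sigma$. The pull-back of a $T$-equivariant class of degree $d$ has the form $\varphi(v)\tau^d$. This identifies the limit of the rational equivariant Chow rings of the $X_\Sigma$ with the ring of piecewise polynomial functions on $N\otimes\R$, which are always understood to be continuous \cite{B}.

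Thus every such function $\varphi$ represents an element of the ring of conditions. The support function of a polytope represents a generic hypersurface with this Newton polytope. The product $[Z]\cdot\varphi$ depends only on the restriction of $\varphi$ to $\Trop Z$. For piecewise linear $\varphi$, it is the corner locus of this restriction.

If $Y$ is a $\C^*$-variety, proper over $\A^1$, we write $\int_Y\alpha\in\Z[\tau]$ for the push-forward of $\alpha\cap[Y]$. Except in Subsection \ref{ssdouble}, we then set $\tau=1$.

\begin{lemma}\label{limits}
Let $H$ be a projective variety with a linearized $T$-action, and let $W\subset H$ be a closed subvariety of pure dimension. Let $W_v\subset\A^1\times H$ be the closure of $\{(t,t^{-v}y)\mid t\in\C^*,\ y\in W\}$.

(a) If $\alpha$ is a homogeneous polynomial of degree $\dim W+d$ in Chern classes of equivariant bundles on $H$, then $v\mapsto\int_{W_v}\alpha$ is piecewise polynomial of degree $d$.

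(b) Let $\mathcal E$ be an equivariant bundle on $H$, and let $f$ be a generic member of a linear space of its sections. Suppose that this space generates $\mathcal E$ at every zero of a generic member. If $W^\circ\subset W$ is dense and constructible, then $\{(x,y)\in T\times W^\circ\mid f(xy)=0\}$ is empty or has pure codimension $\operatorname{rk}\mathcal E$. Its push-forward to $T$ is represented by $v\mapsto\int_{W_v}c_{\rm top}(\mathcal E)$.
\end{lemma}

\begin{proof}
The map $x\mapsto xW$ from $T$ to the Hilbert scheme of $H$ extends to some $X_\Sigma$. We get a flat equivariant family $Y\subset X_\Sigma\times H$ with the dense open subset $T\times W$. Its base change along $\A^1\to X_\Sigma$ is flat, so it equals $W_v$. Hence $v\mapsto\int_{W_v}\alpha$ is the function attached to the push-forward of $\alpha\cap[Y]$ to $X_\Sigma$. This proves (a).

For (b), apply Bertini's theorem on the open subset of $Y$ where the sections generate $\mathcal E$. The zero scheme of $f$ is smooth on the smooth part of $Y$, and it meets any finite list of subvarieties in the expected dimension. So its cycle represents $c_{\rm top}(\mathcal E)\cap[Y]$, and is the closure of the set in the statement. By flatness, the preimage of an orbit of $X_\Sigma$ has the same codimension as the orbit. Therefore the push-forward of this cycle meets all orbits properly, and (b) follows.
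\end{proof}

\subsection{Multisingularities}
Fix an integer $\ell$, the dimension of the target minus that of the source.

\begin{defin}
A {\it singularity} $\eta$ of {\it length} $|\eta|$ is a nonempty set of isomorphism classes of local algebras of dimension $|\eta|$ over $\C$ with the following property. For every $r$, the subschemes of $\C^r$ supported at $0$ whose algebra belongs to $\eta$ form an empty or irreducible constructible set $W_r(\eta)$ in the Hilbert scheme. A {\it multisingularity} is a tuple of singularities.
\end{defin}

Any single algebra is a singularity. For instance, $A_0$ denotes the algebra $\C$, and $A_0^m=(A_0,\ldots,A_0)$ is the $m$-fold point. For any sign of $\ell$, the contact class of a $p$-determined map germ $g$ is encoded by the algebra $\OO/((g)+\mathfrak m^{p+1})$, as in \cite{O}.

The members of $W_{r+1}(\eta)$ that project isomorphically to subschemes of $\C^r$ are the graphs of functions on members of $W_r(\eta)$ that vanish at $0$. So $\dim W_{r+1}(\eta)=\dim W_r(\eta)+|\eta|-1$ if $W_r(\eta)\neq\varnothing$. Hence the {\it codimension}
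$$d(\eta)=(r+\ell)|\eta|-r-\dim W_r(\eta)$$
does not depend on such $r$. We consider only singularities with $d(\eta)\geqslant0$; this includes all contact classes. Length and codimension extend additively to multisingularities.

\subsection{Weighted Groups}
\begin{defin}
A {\it weighted group} $(G,w)$ is a diagonalizable group $G$ with finitely many characters $\chi_i$ that generate its character group $\hat G$, and with positive integer weights $w_i$. For $\chi\in\hat G$, let $w(\chi)\in\Z_{\geqslant0}\cup\{\infty\}$ be the least value of $\sum a_iw_i$ over all expressions $\chi=\prod\chi_i^{a_i}$ with $a_i\geqslant0$. Only the function $w$ is regarded as part of the structure.
\end{defin}

If $G$ is a subgroup of a diagonalizable group $K$, we put
$$F_{K,w}=\Spec\bigoplus_{\chi\in\hat K}t^{w(\chi|_G)}\,\C[t]\cdot\chi,$$
where the terms of infinite weight are omitted. This variety contains $\C^*\times K$ as a dense open subset.

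\begin{exa}
If $G$ is finite, then $F_{G,w}$ is a curve with one smooth branch for each $g\in G$. The branches $1$ and $g$ have contact of order $w_g=\min\{w(\chi)\mid\chi(g)\neq1\}$. These orders are the data of a forking paths singularity \cite{E,V}. For three or more branches, $w$ carries more information than the pairwise orders.
\end{exa}

\section{The Main Result}\label{result}
\subsection{Dramatis Person\ae}
\begin{itemize}
\item[--] $\pi\colon T\to T'$, an epimorphism of tori whose kernel $K$ is a torus of dimension $r\geqslant1$;
\item[--] $A=(A_1,\ldots,A_n)$, finite subsets of $M$ containing $0$, with $n\geqslant1$ and $\ell=n-r$;
\item[--] $h_i(v)=\max_{a\in A_i}\langle v,a\rangle$, the support function, and $A_i^v\subset A_i$, the subset where the maximum is attained;
\item[--] $c(v)=(c_1(v),c_2(v),\ldots)$, the elementary symmetric functions of $h_1(v),\ldots,h_n(v)$;
\item[--] $V=\{f_1=\ldots=f_n=0\}\subset T$, for generic $f_i\in\C^{A_i}$, so that $[V]=h_1\cdots h_n$;
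\item[--] $X$, the closure of the image of $T$ in $\prod_i\PP^{|A_i|-1}$ under the monomial map;
\item[--] $L_i$, the pull-back to $X$ of $\OO(1)$ from the $i$-th factor;
\item[--] $\bar V\subset X$, the common zero scheme of the sections $f_i$ of $L_i$.
\end{itemize}

\subsection{Statement of the Problem}
We always make the following normalization, as in \cite{V}. It means that the fibers of $\pi$ embed in $X$.

\begin{predpol}\label{ind}
The restrictions to $K$ of the elements of $\bigcup A_i$ generate $\hat K$.
\end{predpol}

Let $\eta=(\eta_1,\ldots,\eta_m)$. Consider the tuples of disjoint subschemes $\xi_1,\ldots,\xi_m\subset V$ of types $\eta_1,\ldots,\eta_m$ that lie in one fiber of $\pi$. Let $\mathcal M_\eta$ be the push-forward to $T$ of the set of these tuples, under the map that takes the support of $\xi_1$. Put $\mathcal N_\eta=\pi_*\mathcal M_\eta$. These cycles are the {\it source} and {\it target strata}. For instance, an ordinary $m$-fold point enters $\mathcal N_{A_0^m}$ with multiplicity $m!$. The problem is to find $[\mathcal M_\eta]$ and $[\mathcal N_\eta]$ in terms of $A$.

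\begin{defin}
The tuple $A$ is {\it $k$-separating} if, for generic $f_1,\ldots,f_n$, the maps $\C^{A_i}\to H^0(\xi,L_i)$ are surjective for all $i$ and all subschemes $\xi\subset\bar V$ of length at most $k$.
\end{defin}

\begin{exa}\label{sep}
(a) If $A_1=\ldots=A_n$, then $A$ is $2$-separating, because $\C^{A_i}$ embeds $X$.

(b) By Gonz\'alez and Zhu \cite{GZ}, the line bundle of a $d$-dimensional lattice polytope with all edges of lattice length at least $k+d-2$ is $(k-1)$-jet ample on the toric variety of the polytope. So it separates subschemes of length $k$. Hence the sets of lattice points of the polytopes in Theorem \ref{intro} form a $k$-separating tuple.

(c) The graph of a Laurent polynomial map $K\dashrightarrow(\C^*)^n$ with supports $B_i\subset\hat K$ has $A_i=B_i\cup\{e_i\}$, where $e_i$ is the $i$-th coordinate of the target. The equation $f_i=0$ expresses the monomial $e_i$ linearly in the others. So $\bar V$ embeds in the toric variety defined by the $B_i$. If the $B_i$ are as in (b), then $A$ is $k$-separating.
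\end{exa}

\subsection{Statement of the Main Result}
To every $v\in N$ we attach a weighted group $(G_v,w_v)$. The group is
$$G_v=\{x\in K\mid x^a=x^{a'}\text{ for all }i\text{ and all }a,a'\in A_i^v\}.$$
Its generators are the characters $x^{a-a'}$ for $a\in A_i\setminus A_i^v$ and $a'\in A_i^v$, with the weights $h_i(v)-\langle v,a\rangle$.

\begin{theor}\label{main}
Fix $\ell$. For every multisingularity $\eta$ and every weighted group $(G,w)$ there is a polynomial $R_\eta^{G,w}\in\Z[c_1,c_2,\ldots]$ of degree at most $d(\eta)-\ell$, where $\deg c_i=i$, with the following properties.
\begin{enumerate}
\item For all $\pi$ and $A$ as above, the function $\rho_\eta(v)=R_\eta^{G_v,w_v}(c(v))$ is piecewise polynomial of degree $d(\eta)-\ell$.
\item If $A$ is $|\eta|$-separating, then the strata have the expected dimension or are zero, and
\begin{align}
[\mathcal M_\eta]&=\sum_{1\in J\subset[m]}h_1\cdots h_n\,\rho_{\eta_J}\cdot\pi^*[\mathcal N_{\eta_{[m]\setminus J}}],\label{source}\\
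[\mathcal N_\eta]&=\sum_{\mathcal P}\ \prod_{J\in\mathcal P}\pi_*\big(h_1\cdots h_n\,\rho_{\eta_J}\big).\label{target}
\end{align}
Here $[\mathcal N_\varnothing]=1$, and $\mathcal P$ runs over the partitions of $[m]$.
\item Let $(G\times\C^*,w')$ be obtained by adding the coordinate on $\C^*$ as a generator of weight $\gamma$. Then substituting $c_i+\gamma c_{i-1}$ for $c_i$ in $R_\eta^{G\times\C^*,w'}$ gives $R_\eta^{G,w}$. Here $c_0=1$.
\item The part of $R_\eta^{G,w}$ of degree $d(\eta)-\ell$ is the residual polynomial $R_\eta$ of (\ref{classical}). If $G$ is trivial, there are no other terms.
\end{enumerate}
\end{theor}

We now give these polynomials in two cases. For $e\geqslant0$, let $G(e)$ be the common kernel of the generators of weight at most $e$. Put $e_0=0$, and let $e_1<\ldots<e_q$ be the values at which $G(e)$ drops. Put $G_p=G(e_p)$ and $\delta_p=\dim G_p$, so that $G_0=G$ and $G_q$ is trivial.

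For $p<q$, consider the space $(\hat G_p\otimes\R)\times\R$ with last coordinate $z$. Let $P_p(e)$ be the convex hull of the upward vertical rays that start at $(0,e)$ and at the points $(\chi_i|_{G_p},w_i)$, where $\chi_i$ is nontrivial on $G_p$. Put
$$\Omega_p=P_p(e_p)\setminus P_p(e_{p+1})\quad(p<q),\qquad\Omega_q=[e_q,\infty).$$
Normalize the volume so that a unimodular simplex has volume equal to the number of components of $G_p$. Define numbers $s_j=s_j(G,w)$ by the expansion of the following rational function of $\tau>0$:
\begin{equation}\label{segre}
\sum_{j\geqslant0}s_j\tau^j=\sum_{p=0}^q\ \prod_{i=1}^p(1+e_i\tau)^{\delta_i-\delta_{i-1}}\int_{\Omega_p}\frac{\tau\,d\vol}{(1+z\tau)^{\delta_p+2}}.
\end{equation}
For finite $G$ the right-hand side equals $1+\sum_{g\neq1}w_g\tau/(1+w_g\tau)$.

\begin{theor}\label{double}
We have $R_{A_0^2}^{G,w}=-\sum_{j=0}^\ell s_j(G,w)\,c_{\ell-j}$. In particular, for an arbitrary common support with support function $h$, we have
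$$[\mathcal M_{A_0^2}]=h^n\cdot\Big(\pi^*\pi_*(h^n)-\sum_{j=0}^\ell\binom n{\ell-j}h^{\ell-j}s_j(G_v,w_v)\Big).$$
\end{theor}

\begin{exa}
Let $V$ be a curve with common Newton polytope $\Delta$, and let $P$ be the Newton polygon of its plane projection. Then twice the number of self-intersections of $\pi(V)$ equals
$$\operatorname{Area}(P)-n\vol(\Delta)-\sum\nolimits_\Gamma\vol(\Gamma)\,s_1(v_\Gamma),$$
where $v_\Gamma$ is the primitive outer normal of a facet $\Gamma$. For a non-horizontal facet, $s_1=\sum_{g\neq1}w_g$ is the sum $\sum_r(i_r^\Gamma-1)$ of \cite{V}. For a horizontal facet satisfying the assumptions of \cite[Section 5.1]{V}, we have $G=\C^*$ and $s_1=-1$. We recover Voorhaar's formula for $\pi(V)$.
\end{exa}

Now let $G$ be finite, and let $1,g,g'\in G$ be distinct. Let $a(g,g')$ and $b(g,g')$ be the least values of $e$ for which the vectors $(1,\chi(g),\chi(g'))$ with $w(\chi)\leqslant e$ have rank at least $2$ and $3$, respectively. Put $S=\sum(a+b)$ and $Q=\sum ab$, summing over all such ordered pairs $(g,g')$.

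\begin{theor}\label{triple}
If $\ell=1$ and $G$ is finite, then
$$R_{A_0^3}^{G,w}=2c_1^2+2c_2+\big(3|G|s_1-S\big)c_1+Q.$$
\end{theor}

Together with (\ref{target}), this counts the triple points of a $3$-separating surface projected to $(\C^*)^3$ whenever $G_v$ is finite for all $v\in\Trop V$.

\section{Proof of the Main Result}\label{proofs}
In Subsection \ref{sscluster} we attach residual polynomials to a degeneration of a group. In Subsection \ref{ssinv} we show that they depend only on the weighted group. The three theorems are then proved in turn.

\subsection{Residual Polynomials of a Degeneration}\label{sscluster}
In this subsection and the next, $K$ is any diagonalizable group, of dimension $r\geqslant0$.

\begin{defin}
A {\it degeneration} of $K$ is a quasi-projective variety $F$ with a linearized $\C^*$-action and an invariant dense open subset $\C^*\times K$, on which $\C^*$ acts through the first factor. We require the first coordinate to extend to a morphism $t\colon F\to\A^1$, and $t\mapsto(t,1)$ to extend to a section $o\colon\A^1\to F$. We call $F$ {\it complete} if it is projective over $\A^1$. An equivariant line bundle $L$ has {\it weight} $h$ if $o^*c_1(L)=h\tau$.
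\end{defin}

Every degeneration, for instance $F_{K,w}$, is an open subset of a complete one.

Put $k_j=|\eta_j|$, and let $W_j$ be the set of subschemes of $K$ of type $\eta_j$ supported at $1$. Over the function field of $W_j$, the universal algebra has a composition series with one-dimensional factors. So, after replacing $W_j$ by a smooth dense open part, we have flat families
$$\varnothing=\zeta^0\subset\zeta^1\subset\ldots\subset\zeta^{k_j}=\zeta,\qquad\zeta\in W_j,$$
and trivializations of the line bundles $\ker(\OO_{\zeta^\alpha}\to\OO_{\zeta^{\alpha-1}})$. For $\alpha=1$ we use the function $1$.

For $J\subset[m]$, let $C_J$ be the space of tuples $(x_j,\zeta_j)_{j\in J}$ with distinct $x_j\in K$ and with $\zeta_j\in W_j$. Let $C_J^\bullet\subset C_J$ be given by $x_{\min J}=1$. For $j\in I\subset J$ and $0\leqslant\alpha\leqslant k_j$, consider the subscheme
$$\xi_{I,j,\alpha}=x_j\zeta_j^\alpha\ \sqcup\bigsqcup_{i\in I,\ i<j}x_i\zeta_i\ \subset K.$$
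These subschemes embed $\C^*\times C_J$ in a fiber product of relative Hilbert schemes of $F/\A^1$. Let $Y_J$ and $Y_J^\bullet$ be the closures of $\C^*\times C_J$ and $\C^*\times C_J^\bullet$. They are flat over $\A^1$. The points $x_j$ extend to morphisms $p_j$ from them to $F$.

On $Y_J$ and on $Y_J^\bullet$, the kernel of $\OO_{\xi_{I,j,\alpha}}\to\OO_{\xi_{I,j,\alpha-1}}$ is a line bundle with an invariant trivialization over a dense open set. It defines an invariant Cartier divisor $D_{I,j,\alpha}$. The kernel is annihilated by the ideal of the graph of $p_j$, because this holds generically and the kernel is torsion-free. So twisting by a line bundle $L$ on $F$ tensors the kernel with $p_j^*L$.

Let $L_1,\ldots,L_n$ be equivariant line bundles on $F$, of weights $h_1,\ldots,h_n$. Let $\xi_J$ be the largest of our subschemes, and let $\mathcal E_J$ be the bundle with fibers $\bigoplus_iH^0(\xi_J,L_i)$. By the above,
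\begin{equation}\label{euler}
c_{\rm top}(\mathcal E_J)=\prod_{j\in J}\prod_{\alpha=1}^{k_j}\prod_{i=1}^n\big(p_j^*c_1(L_i)+D_{J,j,\alpha}\big).
\end{equation}
Let $\mathcal E_J^\bullet\subset\mathcal E_J$ be the kernel of evaluation at $p_{\min J}$. Its top Chern class is the product (\ref{euler}) without the factors $(j,\alpha)=(\min J,1)$. For complete $F$, put
$$\Phi_J=\int_{Y_J}c_{\rm top}(\mathcal E_J),\qquad\Phi_J^\bullet=\int_{Y_J^\bullet}c_{\rm top}(\mathcal E_J^\bullet),\qquad\Phi_\varnothing=1.$$

Define Cartier divisors $\Theta_{I,j,\alpha}$ by M\"obius inversion:
\begin{equation}\label{mobius}
\Theta_{I,j,\alpha}=\sum_{j\in I'\subset I}(-1)^{|I\setminus I'|}D_{I',j,\alpha},\qquad D_{J,j,\alpha}=\sum_{j\in I\subset J}\Theta_{I,j,\alpha}.
\end{equation}

\begin{lemma}\label{support}
On the support of $\Theta_{I,j,\alpha}$, all the points $p_i$ with $i\in I$ coincide.
\end{lemma}

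\begin{proof}
Fix a point $y$, and let $I_0=\{i\mid p_i(y)=p_j(y)\}$. Near $y$, the family $\xi_{I',j,\alpha}$ is the disjoint union of $\xi_{I'\cap I_0,j,\alpha}$ and of a family that does not depend on $\alpha$. Indeed, both sides are flat and agree generically. Hence $D_{I',j,\alpha}=D_{I'\cap I_0,j,\alpha}$ near $y$. If $I\not\subset I_0$, then the terms of the first sum in (\ref{mobius}) cancel in pairs near $y$.
\end{proof}

Substitute (\ref{mobius}) into the product for $c_{\rm top}(\mathcal E_J^\bullet)$ and expand. A term of the expansion picks from each factor either $p_j^*c_1(L_i)$ or some $\Theta_{I,j,\alpha}$. Consider the finest partition of $J$ in which each of the chosen sets $I$ lies in one block. Call the term {\it connected} if this partition has a single block.

By Lemma \ref{support}, the supports of the divisors in a connected term meet only inside
$$Y_J^o=\{y\in Y_J^\bullet\mid p_j(y)=o(t)\text{ for all }j\in J\}.$$
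This set is proper over $\A^1$, even if $F$ is not complete. The refined product of the divisors \cite[Chapter 2]{F} is a class on $Y_J^o$, so it can be integrated.

\begin{defin}
Replace $p_j^*c_1(L_i)$ by a variable $u_i$ in every connected term. The sum of the integrals of these terms over $Y_J^\bullet$ is denoted by $R_{\eta_J}^F(u_1,\ldots,u_n)$.
\end{defin}

This is a symmetric polynomial with integer coefficients. For $n=r+\ell$, a dimension count shows that its degree is at most $d(\eta_J)-\ell$. It does not change when $F$ is replaced by a completion, since it is computed near $Y_J^o$.

\begin{utver}\label{cluster}
If $F$ is complete and $r\geqslant1$, then
\begin{equation}\label{recursion}
\Phi_{[m]}^\bullet=\sum_{1\in J\subset[m]}R_{\eta_J}^F(h_1,\ldots,h_n)\,\Phi_{[m]\setminus J}.
\end{equation}
\end{utver}

\begin{proof}
Group the terms of $c_{\rm top}(\mathcal E_{[m]}^\bullet)$ according to the block $J$ that contains $1$. The group indexed by $J$ sums to $\kappa_J\cdot c_{\rm top}(\mathcal E_{[m]\setminus J})$, where $\kappa_J$ is the sum of the connected terms for $J$. This class is pulled back under
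$$Y_{[m]}^\bullet\to Y_J^\bullet\times_{\A^1}Y_{[m]\setminus J}.$$
The target is flat over $\A^1$, and configurations of distinct points are dense in it because $r\geqslant1$. So the map is proper and birational. By the projection formula and flat base change, the integral of the group equals $\big(\int_{Y_J^\bullet}\kappa_J\big)\Phi_{[m]\setminus J}$. Finally, $p_j^*c_1(L_i)$ restricts to $h_i\tau$ on $Y_J^o$, so $\int\kappa_J=R_{\eta_J}^F(h_1,\ldots,h_n)$.
\end{proof}

Trivial bundles can be given arbitrary integer weights. Thus, for $r\geqslant1$, equation (\ref{recursion}) determines the polynomials $R^F$ from the numbers $\Phi$ and $\Phi^\bullet$, by induction on $m$. In particular, they do not depend on the chosen flags and trivializations.

\subsection{Dependence on the Weighted Group}\label{ssinv}
Let $F$ be complete, and let $\gamma\geqslant0$ be an integer. Regard $F'=F\times\PP^1$ as a degeneration of $K\times\C^*$ via $(t,x,y)\mapsto((t,x),t^\gamma y)$. Let $z$ be the coordinate on $\PP^1$, and let $Z=\{z=t^\gamma\}$. The bundle $L_{n+1}=\OO(Z)$ has weight $\gamma$.

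\begin{lemma}\label{susp}
The numbers $\Phi_J$ and $\Phi_J^\bullet$ for $(F';L_1,\ldots,L_{n+1})$ equal those for $(F;L_1,\ldots,L_n)$. If $r\geqslant1$, then $R_\eta^{F'}(u_1,\ldots,u_n,\gamma)=R_\eta^F(u_1,\ldots,u_n)$.
\end{lemma}

\begin{proof}
By the projection formula, we may forget the flags. So let $Y$ and $Y'$ be the closures of the configuration spaces for $F$ and $F'$ in the products of Hilbert schemes that record only $p_j$, $\xi_{\{j\}}$ and $\xi_J$.

The canonical section of $L_{n+1}$ gives an invariant section of the bundle $H^0(\xi_J,L_{n+1})$ on $Y'$. It vanishes exactly where $\xi_J\subset Z$. This locus lies in the open set $U$ where $\xi_J$ is contained in $F\times\A^1$ and projects isomorphically to a subscheme of $F$. Such a $\xi_J$ is the graph of a function on its image, and graph and image have the same type. Taking closures commutes with pull-back to a vector bundle. Hence $U$ is the total space of the bundle $H^0(\xi_J,\OO)$ over $Y$.

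In the fiber coordinate $z-t^\gamma$, our section is the tautological one. It is regular, and its zero scheme is $Y$. This proves the claim for $\Phi_J$. For $\Phi_J^\bullet$, use in the same way the subbundle of functions $z-t^\gamma$ that vanish at $p_{\min J}$. The last assertion follows from (\ref{recursion}).
\end{proof}

\begin{lemma}\label{etale}
Let $(G,w)$ be a weighted group with $G\subset K$ and $r\geqslant1$. Then $F_{K,w}$ and $F_{G,w}\times(\C^*)^{r-\dim G}$ have the same residual polynomials.
\end{lemma}

\begin{proof}
Choose a subtorus $K_0\subset K$ whose Lie algebra is complementary to that of $G$. The characters that are trivial on $G$ define a map $F_{K,w}\to K/G$. We have $K\times_{K/G}K_0\simeq G\times K_0$. Comparing coordinate rings, we see that the base change of $F_{K,w}$ along the \'etale map $K_0\to K/G$ is $F_{G,w}\times K_0$.

Thus we have an equivariant \'etale map $F_{G,w}\times K_0\to F_{K,w}$. It matches the sections $o$, and it extends the multiplication map $G\times K_0\to K$, which is a local isomorphism of groups. Transport the flags and trivializations along the latter.

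Taking images of subschemes now defines an equivariant morphism between the two spaces $Y_J^\bullet$, on the open set where $\xi_J$ embeds in $F_{K,w}$. This set contains $Y_J^o$. Analytic neighborhoods of $o(t)$ in the two degenerations are isomorphic. So the morphism is \'etale along $Y_J^o$, identifies the two sets $Y_J^o$, and matches the divisors $D_{I,j,\alpha}$. Hence the refined products agree.
\end{proof}

Consider the residual polynomials of $F_{G,w}\times(\C^*)^a$ in $n=\ell+\dim G+a$ variables, for all $a\geqslant0$ with $\dim G+a\geqslant1$ and $n\geqslant1$. By Lemma \ref{susp} with $\gamma=0$, each is obtained from the next by setting the last variable equal to zero. They are symmetric and of bounded degree. So they come from a single polynomial in the elementary symmetric functions $c_1,c_2,\ldots$ {\it We define $R_\eta^{G,w}$ to be this polynomial.}

\subsection{Proof of Theorem \ref{main}}
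{\bf Part 1.} Let $F_v$ be the closure of $\{(t,t^{-v}x)\mid t\in\C^*,\ x\in K\}$ in $\A^1\times X$. By Assumption \ref{ind}, it is a complete degeneration of $K$. The bundle $L_i$ has weight $h_i(v)$. The section $o$ lies in the affine chart where the homogeneous coordinates $x^{a'}$, $a'\in A_i^v$, are nonzero. The ring of this chart is generated by $t$ and the functions
$$t^{h_i(v)-\langle v,a\rangle}x^{a-a'},\qquad a\in A_i,\quad a'\in A_i^v.$$
So the chart is $F_{K,w_v}$. By Lemma \ref{etale}, $R_\eta^{F_v}(u)$ is $R_\eta^{G_v,w_v}$ evaluated at the elementary symmetric functions of $u$.

Let $H$ be the closure of $T\cdot C_J$ in the product of the Hilbert schemes of $X$ used in Subsection \ref{sscluster}. The line bundles $\OO(D_{I,j,\alpha})$ come from $T$-equivariant bundles on $H$, defined as the same kernels. If $W\subset H$ is the closure of $C_J^\bullet$ or of $C_J$, then $W_v$ is the space $Y_J^\bullet$ or $Y_J$ for $F_v$. By Lemma \ref{limits}(a), the coefficient of a monomial of degree $e$ in $R_\eta^{F_v}(u)$ is a piecewise polynomial function of $v$ of degree $d(\eta)-\ell-e$. Part 1 follows.

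{\bf Part 2.} The tuple $f=(f_1,\ldots,f_n)$ defines a section of $\mathcal E_J$ on $H$, which vanishes where $\xi_J\subset\bar V$. Since $A$ is $|\eta|$-separating, Lemma \ref{limits}(b) applies.

The zeros of $f$ in $T\times C_{[m]}^\bullet$ are the tuples that define $\mathcal M_\eta$. So this cycle has the expected dimension and is represented by $h_1\cdots h_n\Phi_{[m]}^\bullet$, as a function of $v$. A zero of $f$ in $T\times C_J$ is a tuple of type $\eta_J$ together with an arbitrary point of the same fiber of $\pi$. So $\Phi_J$ represents $\pi^*[\mathcal N_{\eta_J}]$.

Multiplying (\ref{recursion}) for $F_v$ by $h_1\cdots h_n$, we obtain (\ref{source}). Applying $\pi_*$, the projection formula and induction on $m$, we obtain (\ref{target}).

{\bf Part 3.} We have $F_{G\times\C^*,w'}=F_{G,w}\times\A^1$, with the coordinate $z=t^\gamma y$. So this is Lemma \ref{susp}.

{\bf Part 4.} Write $R_\eta^1$ for the polynomial of the trivial group. In this case $F=\A^1\times K$, and $Y_J^\bullet$ and all the divisors are pulled back from one fiber. So no positive power of $\tau$ occurs, and $R_\eta^1$ is homogeneous of degree $d(\eta)-\ell$.

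Given $(G,w)$, embed $G$ in a torus $K$ of large dimension and lift the $\chi_i$ to $K$. Put $T=\C^*\times K$. Let the common support consist of $0$, the points $(-w_i,\chi_i)$, and the points $(0,\beta)$, where $\beta$ runs over generators of the character group of $K/G$. Then $(G_v,w_v)=(G,w)$ for $v=(1,0)$, while $G_v$ is trivial for $v=0$. By the proof of Part 1, the top coefficients of $R_\eta^{F_v}(u)$ are piecewise polynomial of degree zero, hence constant. So the top part of $R_\eta^{G,w}$ is $R_\eta^1$.

It remains to compare $R_\eta^1$ with $R_\eta$. Take $X=\PP^r\times B$, where $B$ is a product of $n$ projective spaces of large dimension, and let $g\colon\bar V\to B$ be the projection. Let $c_1(L_i)=a_i\lambda+b_i$, where $\lambda$ is the hyperplane class of $\PP^r$. We take the $a_i$ large, and the classes $b_i$ on $B$ sufficiently ample and linearly independent.

Every $(G_v,w_v)$ is now a product of groups $\C^*$ with one generator each. Their weights are the nonzero values among the piecewise linear functions of the $r+1$ coordinate hyperplanes of $\PP^r$. By Part 3, $\rho_\eta$ represents the class
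$$R_\eta^1\Big(\prod\nolimits_i(1+a_i\lambda+b_i)\big/(1+\lambda)^{r+1}\Big),$$
which restricts to $R_\eta^1(c(g))$ on $\bar V$. On classes coming from the product $X$, the map $\pi_*$ is the usual push-forward to $B$. By Bertini's theorem, no component of the stratum of $g$ comes from the toric boundary. So (\ref{target}) becomes (\ref{classical}) with $R^1$ in place of $R$.

By induction on $m$, the difference $P=R_\eta^1-R_\eta$ satisfies $g_*P(c(g))=0$. This is a polynomial identity in the $a_i$ and $b_i$. Its part of degree $r$ in the $a_i$ reads
$$\Big(\sum a_i\frac{\partial}{\partial b_i}\Big)^r\Big(b_1\cdots b_n\,P\big(\textstyle\prod(1+b_i)\big)\Big)=0.$$
The polynomial being differentiated is homogeneous of degree $r+d(\eta)\geqslant r$, so it is zero. As $n=r+\ell$ can be arbitrarily large, $P=0$.\qed

\subsection{Double Points}\label{ssdouble}
\begin{proof}[Proof of Theorem \ref{double}]
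Embed $G$ in a torus $K$ of large dimension $r$, and put $F=F_{K,w}$. Lift the $\chi_i$ to $K$. Add to them, with weight $0$, generators of the character group of $K/G$ and their inverses. The ring of $F$ is generated by $t$ and the functions $y_i=t^{w_i}(\chi_i-1)$. The $y_i$ generate the ideal $I$ of the section $o$.

For $\eta=A_0^2$, the map $p_2\colon Y^\bullet\to F$ is proper and birational. The algebra $\OO_\xi$ of the family of pairs embeds in $\OO_{Y^\bullet}\oplus\OO_{Y^\bullet}$, and the kernel of its projection to the first summand is $I\OO_{Y^\bullet}$. So this ideal is invertible. Its divisor $E$ equals $-\Theta_{\{1,2\},2,1}$. The connected terms sum to $\prod(u_i-E)-\prod u_i$. Therefore it is enough to prove that $\int E/(1+E)$ equals the right-hand side of (\ref{segre}).

{\it Step 1: splitting into levels.} Put $e_{q+1}=\infty$, $I_e=I+(t^e)$ and $I_\infty=I$. Take a normal equivariant modification of $F$ on which all the $I_{e_p}$ are invertible, with divisors $E_p$. Then $E_0=0$ and $E_{q+1}=E$, so
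$$\int\frac E{1+E}=\sum_{p=0}^q\int\frac{E_{p+1}-E_p}{(1+E_p)(1+E_{p+1})}.$$
We show that the $p$-th term here is the $p$-th term of (\ref{segre}).

Write $e=e_p$, $e'=e_{p+1}$ and $D=E_{p+1}-E_p$. At a point where $I_e$ is generated by one of the $y_i$, we have $I_e=I_{e'}$. So $I_e$ is generated by $t^e$ along the support of $D$. In other words, this support lies over the chart
$$U=\Spec\C[t,\,y_i/t^e]$$
of the blow-up of $I_e$. Over $U$, the class of $E_p$ is $e\tau$, and $D$ is the divisor of the ideal $\mathfrak q=(t^{e'-e},\,y_i/t^e)$. The zero set of $\mathfrak q$ is the origin if $e'<\infty$, and the $t$-axis otherwise. The $p$-th term is
\begin{equation}\label{term}
\frac1{1+e\tau}\int\frac D{1+e\tau+D}.
\end{equation}
It depends only on the normal cone of $\mathfrak q$ with its $\C^*$-action. So it can be found from the germ of $U$ at the origin.

{\it Step 2: the germ is toric.} Among the generators of weight at most $e$, choose a basis $\chi_1,\ldots,\chi_j$ of their rational span, greedily in the order of increasing weight. Then $j=r-\delta_p$. The basis has $\delta_{i-1}-\delta_i$ elements of weight $e_i$ for $1\leqslant i\leqslant p$, and the others have weight $0$. Put $z_i=y_i/t^e$ for $i\leqslant j$.

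Let $(t,x)\in\C^*\times K$ be close to the origin of $U$. Every generator of weight at most $e$ is then close to $1$ at $x$. So $x=x'\exp\lambda$, where $x'\in G_p$ and $\lambda$ is a small vector in a fixed complement to the Lie algebra of $G_p$. The equations $\chi_i(\exp\lambda)=1+t^{e-w_i}z_i$, $i\leqslant j$, make $\lambda$ an invariant holomorphic function of $t,z_1,\ldots,z_j$. There are two kinds of remaining generators $\chi_k$.
\begin{itemize}
\item If $\chi_k$ is trivial on $G_p$, then $\chi_k(x)=\prod_{i\leqslant j}(1+t^{e-w_i}z_i)^{a_i}$ with $a_i\in\Q$. By the greedy choice, $a_i=0$ whenever $w_i>w_k$. So $y_k/t^e$ is holomorphic in $t,z_1,\ldots,z_j$ and lies in the ideal $(z_1,\ldots,z_j)$.
\item Otherwise $w_k\geqslant e'$, and $y_k/t^e=\mu_k\,\chi_k(\exp\lambda)-t^{w_k-e}$, where $\mu_k=t^{w_k-e}\chi_k(x')$.
\end{itemize}
These formulas identify the germ of $U$ equivariantly with that of $\C^j\times\Spec\C[t,\mu_k]$. They identify $\mathfrak q$ with the monomial ideal $(z_1,\ldots,z_j,\,t^{e'-e},\,\mu_k)$.

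{\it Step 3: the monomial computation.} Put
$$\Pi=\prod_{i\leqslant j}(1+w_i\tau)^{-1}=\prod_{i=1}^p(1+e_i\tau)^{\delta_i-\delta_{i-1}}.$$
If $p=q$, then $\mathfrak q$ is generated by the coordinates $z_i$, of weights $w_i-e$. So (\ref{term}) equals $\Pi/(1+e\tau)$, as required.

Let $p<q$. The variety $\Spec\C[t,\mu_k]$ has one toric component for each component of $G_p$. After a vertical shift by $e$, the region under the Newton diagram of $(t^{e'-e},\mu_k)$ is $\Omega_p$. The Newton diagram of $\mathfrak q$ is the join of this diagram with the exponents of the $z_i$.

The components of $D$ on the normalized blow-up are the toric varieties of the facets of the diagram. A regular triangulation of the facets degenerates $D$ equivariantly into projective spaces, one for each simplex. It also cuts $\Omega_p$ into simplices $\sigma$ with the common vertex $(0,e)$. The projective space attached to $\sigma$ has total multiplicity $\vol(\sigma)$. Its coordinates, viewed as sections of $\OO(-E_{p+1})$, have the weights $w_1,\ldots,w_j$ and the heights of the other vertices of $\sigma$.

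On a projective space over $t=0$ with coordinates of weights $\lambda_i$, the integral of $1/(1+E_{p+1})$ is $\tau/\prod(1+\lambda_i\tau)$. Hence (\ref{term}) equals
$$\Pi\sum_\sigma\frac{\tau\vol(\sigma)}{\prod_{\text{vertices of }\sigma}(1+z\tau)}=\Pi\int_{\Omega_p}\frac{\tau\,d\vol}{(1+z\tau)^{\delta_p+2}}.$$
In the last equality we used the following standard fact. If $l$ is a positive affine function on a $d$-simplex, then the mean value of $l^{-d-1}$ is the product of the values of $l^{-1}$ at the vertices.

This proves the first assertion. The second follows from (\ref{source}) and Example \ref{sep}(a), since $R_{A_0}^{G,w}=1$.
\end{proof}

\subsection{Triple Points}
\begin{proof}[Proof of Theorem \ref{triple}]
The polynomial has degree at most $2$. By Theorem \ref{main}, its top part is the residual polynomial $2c_1^2+2c_2$ of the classical triple point formula, see \cite{K,O}. So it is enough to compute it for $c_1=u$, $c_2=0$.

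The curve $F_{G,w}$ is a complete degeneration of $G$ with $r=0$. Equip it with one trivial line bundle of weight $u$. Write $\Phi_m$ and $\Phi_m^\bullet$ for the numbers attached to $A_0^m$.

The spaces $Y_J$ and $Y_J^\bullet$ are unions of sections over $\A^1$, indexed by tuples of distinct elements of $G$. On such a section, $\OO_\xi$ is the graded ring of the union of the corresponding branches. It is a free $\C[t]$-module. Its generators have degrees $0,w_g$ for the tuple $(1,g)$, and $0,a,b$ for the tuple $(1,g,g')$. A generator of degree $e$ contributes the factor $u-e$ to the top Chern class. Therefore
\begin{gather*}
\Phi_1=|G|u,\qquad\Phi_2^\bullet=(|G|-1)u-s_1,\qquad\Phi_2=|G|u\,\Phi_2^\bullet,\\
\Phi_3^\bullet=(|G|-1)(|G|-2)u^2-Su+Q.
\end{gather*}
By Lemma \ref{susp} with $\gamma=0$, these are also the numbers for $F_{G,w}\times\PP^1$, with bundles of weights $u$ and $0$. Proposition \ref{cluster} applies to this degeneration. It gives $R_{A_0^2}^{G,w}=\Phi_2^\bullet-\Phi_1=-u-s_1$ and
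$$R_{A_0^3}^{G,w}=\Phi_3^\bullet-\Phi_2+2(u+s_1)\Phi_1=2u^2+(3|G|s_1-S)u+Q.\qedhere$$
\end{proof}

\section{Further Discussion}\label{further}
\subsection{Polynomial Maps of Given Degrees}\label{ssmaps}
We prove (\ref{mapformula}). Polynomials of degree at least $2$ separate subschemes of length $3$ in $\PP^2$. So the graph $V$ is $3$-separating, as in Example \ref{sep}(c). Generic translations of the source and the target move all triple points into the tori. Thus $6\mathcal T$ is the degree of $\mathcal N_{A_0^3}$.

The surface $V$ is the complement in $\PP^2$ of a normal crossing divisor. It consists of the line at infinity, the two coordinate axes, and the zero curves of the three components of the map. Let $x,\gamma_1,\gamma_2,y_1,y_2,y_3$ be the corresponding piecewise linear functions on the cone complex of this divisor. We compute all products on toroidal blow-ups of $\PP^2$.

On this complex $h_i=d_ix$. The group $G_v$ is the product of a finite group $G'$ and of one factor $\C^*$ of weight $\gamma_j$ for each nonzero $\gamma_j$. There are three cases for $G'$.
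\begin{itemize}
\item If $x=0$, then $G'$ is trivial.
\item If $x>0$ and all $y_i=0$, then $G'$ is the group $\mu_g$ of $g$-th roots of unity, with the generator $\zeta\mapsto\zeta$ of weight $x$.
\item If $x,y_i>0$, then $G'=\mu_{g_i}$, with the generators $\zeta$ and $\zeta^{d_i}$ of weights $x$ and $y_i$. There are $d_i$ such cones.
\end{itemize}
By Part 3 of Theorem \ref{main}, we may replace $G_v$ by $G'$ and $c(v)$ by $\prod(1+d_ix)/\prod(1+\gamma_j)$. The components of the latter are classes on $\PP^2$, of the degrees $c_1$ and $c_2$ given in Example \ref{maps}.

Put $\nu=\pi_*[V]$. The rays of this fan are generated by $(d_1,d_2,d_3)$ and by the negative coordinate vectors. The cone spanned by the $i$-th and $j$-th negative coordinate vectors has weight $d_id_j$. So $\nu$ is dual to the simplex with legs $D/d_i$. Hence $\nu^3=D^2$, and $\pi^*\nu$ restricts to $Dx$.

A product with a class pulled back from $\PP^2$ depends only on the values of the other factor on the six rays. On the ray $x=1$ we have $w_\zeta=a=1$ and $b=2$. So there $s_1=g-1$ and $3|G'|s_1-S=6(g-1)$. Both functions vanish on the other rays. By (\ref{target}) and Theorems \ref{double} and \ref{triple},
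$$6\mathcal T=D^2-3D(c_1+g-1)+2c_1^2+2c_2+6(g-1)c_1+\deg Q.$$

The pairs $\zeta,\zeta'\in\mu_g$ contribute $2(g-1)(g-2)x^2$ to $Q$. Every other pair contributes a function supported on one of the cones $x,y_i>0$. Write $y=y_i$ and $d=d_i$, and consider the points $(1,1)$, $(\zeta,\zeta^d)$, $(\zeta',\zeta'^d)$. On the cone, $xy$ has degree $1$ and $\min(x,y)^2$ has degree $-1$. The product of $x$ or $y$ with an exceptional divisor has degree $0$.
\begin{itemize}
\item If exactly two of $1,\zeta^d,\zeta'^d$ coincide, then $ab=x\min(y,2x)$. This has degree $0$.
\item If they are distinct and the three points are not collinear, then $ab=x\min(y,2x)+y\min(x,2y)-xy$. This has degree $-1$.
\item If they are distinct and the points are collinear, then $ab=2\min(x,y)^2$. This has degree $-2$.
\end{itemize}
The last two cases together contain $(g_i-g)(g_i-2g)$ pairs. In the last case, an invertible affine map of $\C$ sends $1,\zeta,\zeta'$ to $1,\zeta^d,\zeta'^d$. It preserves the unit circle and fixes $1$, so it is the identity; the same argument is used in \cite{EVY}. Hence this case consists of the $(e_i-1)(e_i-2)$ pairs in $\mu_{e_i}$. Summing up, we obtain (\ref{mapformula}).

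\subsection{The Tropical Counterpart}
Let $A\subset\Z^r\oplus\Z^2$ satisfy Assumption \ref{ind}, and let $b\colon A\to\Z_{\geqslant0}$. Consider $r+1$ equations supported at $A$, in which the coefficient of $x^a$ is a generic polynomial of degree $b(a)$ in a parameter $\theta$. They define curves $V_\theta$, with tropical limit $\tilde C$ as $\theta\to\infty$. Put $C=\pi_*\tilde C$. Voorhaar \cite[Section 5.2]{V} asked which points of $C$ are limits of nodes, and how many nodes tend to each of them.

Put $\hat A=\{(a,j)\mid a\in A,\ 0\leqslant j\leqslant b(a)\}$. For $u\in\tilde C$, let $h(u)$ and $s_1(u)$ be the values at $v=(u,1)$ of the functions $h$ and $s_1(G_v,w_v)$ for $\hat A$. Thus $h(u)=\max_a(b(a)+\langle u,a\rangle)$.

\begin{sledst}
The tropical limit of the self-intersections of $\pi(V_\theta)$, counted as unordered pairs of preimages, is the zero-cycle
$$\frac12\Big(C\cdot C-\pi_*\operatorname{div}_{\tilde C}\big((r+1)h+s_1\big)\Big).$$
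Here $C\cdot C$ is the stable self-intersection, and $\operatorname{div}_{\tilde C}$ is the corner locus on $\tilde C$.
\end{sledst}

\begin{proof}
The union of the $V_\theta$ is a generic surface with common support $\hat A$. By Theorems \ref{main} and \ref{double}, the target double curve of its projection to $(\C^*)^2\times\C^*$ has the class
$$\big(\pi_*h^{r+1}\big)^2-\pi_*\big(h^{r+1}((r+1)h+s_1)\big).$$
The tropical limit as $\theta\to\infty$ is the slice of this fan at height $1$. Slicing commutes with stable intersection, push-forward and corner loci. Dividing by $2$ passes to unordered pairs.
\end{proof}

Consider an edge of $\tilde C$ that is not contracted by $\pi$. The group $G$ is finite and constant along it. If $a_0$ is one of the monomials that dominate on the edge, then
$$s_1(u)=\sum_{g\in G\setminus\{1\}}\min\{h(u)-b(a)-\langle u,a\rangle\mid a\in A,\ g^a\neq g^{a_0}\}.$$
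So, away from crossings and images of vertices, the nodes accumulate exactly at the images of the points where one of these minima changes slope.

\begin{exa}
Take the monomials $1,x,x^2,t,xy$ from \cite{V}, with degrees $b_0,\ldots,b_4$ satisfying $2b_1<b_0+b_2$, and project along $x$. The curve $\tilde C$ has one vertex. The function $s_1$ vanishes except on the ray of weight $2$ dual to $\{1,x^2,t\}$. There it equals $\min(\lambda,(b_0+b_2)/2-b_1)$, where $\lambda$ is the lattice distance to the vertex. The vertex receives $(6-4-2)/2=0$ nodes. The point $(b_1-b_4,\,b_0-b_3)$, which lies inside an edge of $C$, receives one. This agrees with the explicit coordinates of the node in \cite{V}.
\end{exa}

\subsection{Polytopes with Different Normal Fans}
If the normal fans are different, then long edges need not make the tuple $k$-separating, and we do not claim (\ref{target}). The following weaker statement still holds.

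\begin{utver}
Fix $\pi$, $\eta$ and the normal fans of full-dimensional lattice polytopes $\Delta_1,\ldots,\Delta_n$. Let $A_i=\Delta_i\cap M$. As long as all edges have lattice length at least $|\eta|+\dim T-2$, the classes $[\mathcal M_\eta]$ and $[\mathcal N_\eta]$ are polynomials in $\Delta_1,\ldots,\Delta_n$, of degree at most $|\eta|$ in each.
\end{utver}

\begin{proof}
Let $X_i$ be the toric variety of $\Delta_i$. Let $H$ be the product over $i$ of the varieties used in the proof of Theorem \ref{main}, with $X_i$ in place of $X$. Let $W\subset H$ be the closure of $C_{[m]}^\bullet$. By Example \ref{sep}(b), the bundle $\bigoplus_iH^0(\xi^{(i)},L_i)$ is generated by $\bigoplus_i\C^{A_i}$, where $\xi^{(i)}\subset X_i$ is the $i$-th subscheme.

By Lemma \ref{limits}(b), $[\mathcal M_\eta]$ is represented by the integral over $W_v$ of the product (\ref{euler}), in which the divisors $D_{J,j,\alpha}$ now depend on $i$. These divisors and the spaces $W_v$ depend only on the fans, and $c_1(L_i)$ is Minkowski linear in $\Delta_i$. This proves the claim for $[\mathcal M_\eta]$, and applying $\pi_*$ proves it for $[\mathcal N_\eta]$.
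\end{proof}

\end{document}
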